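\documentclass[a4paper,12pt]{article}

\usepackage[intlimits]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{cite}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\cdom}{\overline{\Omega}}
\newcommand{\vc}{\boldsymbol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\text{d}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Alg}{\mathscr{A}}
\newcommand{\Blg}{\mathscr{B}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Laws}{\mathscr{X}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\title{An inverse boundary value problem for certain semilinear elliptic systems with bounded measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

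\begin{document}
\maketitle

\begin{abstract}
Uniqueness in Calder\'on's problem fails for bounded measurable conductivities in dimensions $n\geq3$. We show that it is restored when the conductivity equation is replaced by a system of $n+1$ such equations, coupled through a generic monotone semilinear term. One fixed nonlinearity serves for all media, and the measurements are made on an arbitrary open part of the boundary. They determine every bounded measurable scalar conductivity and, up to a bi-Lipschitz change of variables, every bounded measurable matrix conductivity whose anisotropy satisfies an explicit local bound. Unique continuation is not used. Its place is taken by the completeness of iterated products of solutions, which we derive from the area formula.
\end{abstract}

\section{Introduction}

Let $\dom\subset\R^n$, $n\geq2$, be a bounded connected Lipschitz domain, let $\Gamma\subset\pr\dom$ be nonempty and relatively open, and put $m=n+1$. We study the boundary value problem
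\begin{equation}\label{eq}
\left\{\begin{array}{l}\nabla\cdot(A(x)\nabla\vc u)=\rho(x)\Psi(\vc u),\\[5pt] \vc u|_{\pr\dom}=\vc f,\end{array}\right.
\end{equation}
for $\vc u:\dom\to\R^m$. The matrix $A$ and the positive function $\rho$ are unknown, the map $\Psi:\R^m\to\R^m$ is given, and the differential operator acts on each component separately.

One may think of $m$ substances that diffuse and react in a body with diffusivity $A$ and porosity $\rho$. Steady state measurements on $\Gamma$ are described by the Dirichlet-to-Neumann map
\begin{equation}
\Lambda_\Psi(\vc f)=\left.\vc\nu\cdot A\nabla\vc u\right|_{\Gamma},\qquad \operatorname{supp}\vc f\subset\Gamma,
\end{equation}
with $\vc\nu$ the exterior unit normal. For $\Psi=0$, recovering $A$ from this map is the problem of Calder\'on \cite{Ca}.

Tartar's observation (see \cite{KV}) applies to \eqref{eq}. If $\Phi:\cdom\to\cdom$ is a bi-Lipschitz homeomorphism that fixes $\Gamma$ pointwise, then $(A,\rho)$ and
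\begin{equation}\label{push}
\Phi_*(A,\rho)=\left(\frac{D\Phi\,A\,D\Phi^t}{|\det D\Phi|},\ \frac{\rho}{|\det D\Phi|}\right)\circ\Phi^{-1}
\end{equation}
produce the same measurements. The central question, for linear and nonlinear equations alike, is whether there is any other ambiguity.

For smooth coefficients the answer is now known. Scalar conductivities were treated in \cite{SU}. Nonlinear terms were recovered by the linearization method of \cite{I1} in, among other works, \cite{SuU}, \cite{FO}, \cite{LLLS}, \cite{CFKKU}. C\^arstea and Feizmohammadi \cite{CF} recovered anisotropic quasilinear perturbations of the Laplacian, by proving a completeness theorem for products of three harmonic gradients. The smooth linear anisotropic problem was solved in \cite{OA1} (see also \cite{CFKU}), and the gauge for smooth quasilinear equations was then found in \cite{Lin}.

Calder\'on, however, posed his problem for bounded measurable coefficients. Uniqueness in this class holds in the plane \cite{AP}, \cite{ALP}. For $n\geq3$ it holds for scalar conductivities with some additional regularity (see \cite{CR}, \cite{CJLT}), but it is false in general. There are distinct uniformly elliptic scalar conductivities with the same full Dirichlet-to-Neumann map \cite{OA2}, \cite{W12}. Unique continuation, on which the solution of the smooth problem rests, already fails for H\"older coefficients \cite{Pl}, and this failure also gives counterexamples with local data \cite{DKN}.

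In this paper we prove that a nonlinear term can restore uniqueness for bounded measurable coefficients. Since the linearized problem does not determine the linear part of the equation, the linear part will itself have to be recovered from nonlinear interactions.

\subsection{Assumptions and notation}

A \emph{medium} is a pair $(A,\rho)$ of measurable functions on $\dom$, with $A$ real and symmetric, such that
\begin{equation}
L^{-1}I\leq A\leq LI,\qquad L^{-1}\leq\rho\leq L,
\end{equation}
for some $L>0$. Norms of matrices are operator norms. We write
\begin{equation}
\dd\mu=\rho\dd x,\qquad Q(u,v)=\rho^{-1}A\nabla u\cdot\nabla v,\qquad \En(u,v)=\int_\dom Q(u,v)\dd\mu,
\end{equation}
and $Q(u)=Q(u,u)$.

We call $A$ \emph{moderately anisotropic} if for each point of $\dom\cup\Gamma$ there are a neighborhood $O\subset\R^n$, a bi-Lipschitz embedding $\kappa:O\to\R^n$, and a constant $K<2$ such that
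\begin{equation}\label{moderate}
\|D\kappa\,A\,D\kappa^t\|^n\leq K^2\det(D\kappa\,A\,D\kappa^t)\quad\text{a.e. in }O\cap\dom.
\end{equation}
This condition does not change when $A$ is multiplied by a positive measurable function. It is satisfied by
\begin{itemize}
\item[(i)] every measurable scalar conductivity $A=\gamma I$;
\item[(ii)] every $A=\gamma A_0$ with $\gamma$ measurable and $A_0$ continuous and positive definite on $\cdom$, however anisotropic (take $\kappa$ linear);
\item[(iii)] every measurable $A$ whose condition number has essential supremum less than $4^{1/(n-1)}$. For $n=3$ this number is $2$.
\end{itemize}

Let $\Lip_c(\Gamma)$ be the space of Lipschitz functions on $\pr\dom$ with compact support in $\Gamma$. For $f\in\Lip_c(\Gamma)$, let $h_f$ be the solution of $\nabla\cdot A\nabla h_f=0$ with trace $f$. Let $Ga\in H^1_0(\dom)$ be the solution of $-\nabla\cdot A\nabla(Ga)=\rho a$. The operator $G$ is positive and self-adjoint on $L^2(\mu)$.

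We use the following standard facts (see \cite{St}, \cite[Chapter 8]{GT}). The function $h_f$ is continuous on $\cdom$. The operator $G$ maps $L^p$ to $L^q$ if $p\geq2$ and $\frac1p-\frac1q\leq\frac1n$, and it is compact from $L^n$ to $C(\cdom)$. If $f$ and $a$ are nonnegative and nonzero, then $h_f$ and $Ga$ are positive in $\dom$.

Let $\Laws$ be the set of smooth maps $\Psi:\R^m\to\R^m$ with
\begin{equation}
\Psi(0)=0,\qquad \|D\Psi\|\leq1,\qquad D\Psi+D\Psi^t\geq0.
\end{equation}
It is a closed subset of the Fr\'echet space $C^\infty(\R^m;\R^m)$, and hence a Baire space. We call $\Psi$ \emph{entire} if it extends holomorphically to $\C^m$. The forward problem presents no difficulty.

\begin{prop}\label{forward-prop}
For $\Psi\in\Laws$ and $\vc f\in\Lip_c(\Gamma)^m$, problem \eqref{eq} has a unique solution $\vc u\in H^1(\dom)^m$, and $\vc u$ is continuous on $\cdom$. If $\Psi_k\in\Laws$ converge locally uniformly to $\Psi$, the corresponding solutions converge to $\vc u$ in $H^1$. If $\Psi$ is entire, the solution with data $\epsilon\vc f$ is a real analytic function of $\epsilon\in\R$ with values in $C(\cdom)^m$.
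\end{prop}
\begin{proof}
The equation for $\vc u-h_{\vc f}\in H_0^1$ is given by a strongly monotone Lipschitz operator. This gives existence, uniqueness, and the estimate
\begin{equation*}
\|\vc u_k-\vc u\|_{H^1}\leq C\|\Psi_k(\vc u)-\Psi(\vc u)\|_{L^2}.
\end{equation*}
The problem is equivalent to
\begin{equation}\label{integral-eq}
\vc u+G\Psi(\vc u)=h_{\vc f}.
\end{equation}
Since $|\Psi(\vc u)|\leq|\vc u|$, a finite bootstrap gives $\vc u\in C(\cdom)^m$. The linearization $I+G\,D\Psi(\vc u)$ is a compact perturbation of the identity on $C(\cdom)^m$. It is injective by monotonicity, and therefore invertible. The last claim follows from the analytic implicit function theorem.
\end{proof}

In weak form, the Dirichlet-to-Neumann map is
\begin{equation}\label{DN}
\la\Lambda_\Psi(\vc f),g\ra=\En(h_{\vc f},h_g)+\int_\dom\Psi(\vc u)h_g\dd\mu\in\R^m,\qquad g\in\Lip_c(\Gamma).
\end{equation}

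Put $\Psi_{[\lambda]}(\vc s)=\lambda^{-1}\Psi(\lambda\vc s)$. We call $\Psi\in\Laws$ \emph{universal} if every element of $\Laws$ is the locally uniform limit of $\Psi_{[\lambda_k]}$ for some sequence $\lambda_k\to\infty$. This property does not involve $\dom$, $\Gamma$, or the medium.

\begin{prop}\label{generic-prop}
The universal maps form a residual subset of $\Laws$. Some of them are entire.
\end{prop}
\begin{proof}
Let $\{\Psi^j\}$ be a dense sequence in $\Laws$. Let $\mathcal O_{jk}$ be the open set of those $\Psi$ for which $\sup_{|\vc s|\leq k}|\Psi_{[\lambda]}-\Psi^j|<1/k$ for some $\lambda>k$. Every element of $\bigcap_{j,k}\mathcal O_{jk}$ is universal, so it suffices to show that each $\mathcal O_{jk}$ is dense.

Fix $\Psi\in\Laws$, a large $R$ and a small $\tau>0$, and put
\begin{equation*}
P(\vc s)=(1-4\tau)\Psi(\vc s)+2\tau\vc s,\qquad P'(\vc s)=(1-4\tau)\Psi^j(\vc s)+2\tau\vc s.
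\end{equation*}
Choose a smooth $\zeta:\R^m\to[0,1]$ that vanishes for $|\vc s|\leq R$, equals $1$ outside a larger ball, and satisfies $|\vc s||\nabla\zeta|\leq\tau$. The map $\tilde\Psi=(1-\zeta)P+\zeta P'_{[1/\lambda]}$ belongs to $\Laws$, because the term of $D\tilde\Psi$ that contains $\nabla\zeta$ has norm at most $2\tau$. It equals $P$ for $|\vc s|\leq R$, and $\tilde\Psi_{[\lambda]}\to P'$ uniformly as $\lambda\to\infty$. This proves density.

Now convolve a universal map with a Gaussian probability density and subtract the value at $0$. The result is an entire element of $\Laws$. It differs from the original map by a bounded function, so it is universal too.
\end{proof}

\subsection{Results and outline}

Our main result is the following.

\begin{thm}\label{main-thm}
Let $\Psi\in\Laws$ be universal. Let $(A^{(1)},\rho^{(1)})$ and $(A^{(2)},\rho^{(2)})$ be media, with $A^{(1)}$ moderately anisotropic, such that
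\begin{equation}\label{same-data}
\Lambda^{(1)}_\Psi(\vc f)=\Lambda^{(2)}_\Psi(\vc f),\qquad\forall\vc f\in\Lip_c(\Gamma)^m.
\end{equation}
Then there is a bi-Lipschitz homeomorphism $\Phi:\cdom\to\cdom$, fixing $\Gamma$ pointwise, such that
\begin{equation}
(A^{(1)},\rho^{(1)})=\Phi_*(A^{(2)},\rho^{(2)}).
\end{equation}
If $A^{(1)}$ and $A^{(2)}$ are both scalar, the two media are equal almost everywhere.
\end{thm}

No condition is imposed on the second medium. If $\Psi$ is also entire, then by Proposition \ref{forward-prop} it is enough to assume that, for each $\vc f$, the two functions $\Lambda^{(j)}_\Psi(\epsilon\vc f)$ have the same Taylor series at $\epsilon=0$. In that case the measurements are the higher order linearizations used in \cite{CF}. In particular they distinguish the conductivities constructed in \cite{OA2}, \cite{W12}.

The theorem leaves two questions open. We do not know whether it holds for a single equation in place of $n+1$ equations, and we do not know whether \eqref{moderate} can be dropped.

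Uniqueness proofs in this subject usually rest on the completeness of products of solutions. With measurable coefficients we have no way of showing even that solutions separate points. We therefore allow products to act as sources for new solutions, and repeat this indefinitely. Let $\Alg$ be the smallest real subalgebra of $C(\cdom)$ such that
\begin{equation}\label{algebra}
1\in\Alg,\qquad h_f\in\Alg\ \text{ for all }f\in\Lip_c(\Gamma),\qquad G\Alg\subset\Alg.
\end{equation}

\begin{thm}\label{density-thm}
If $A$ is moderately anisotropic, then $\Alg$ is dense in $L^2(\dom)$.
\end{thm}

Section \ref{sec-main-thm} deduces Theorem \ref{main-thm} from Theorem \ref{density-thm}. In subsection \ref{subsec-encoding} we show that any finite number of elements of $\Alg$ can be approximately encoded in the $n+1$ components of one solution of \eqref{eq}. In subsection \ref{subsec-identity} we conclude that the measurements determine the integral of every element of $\Alg$. In subsection \ref{subsec-fibers} we study the sets on which all elements of $\Alg$ are constant, which we call fibers, and show that they vary in a Lipschitz manner. The map $\Phi$ is constructed in subsection \ref{subsec-change}.

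Theorem \ref{density-thm} is proved in section \ref{sec-density-thm}. The map that sends each fiber to its Steiner point shrinks the volume of the set of nontrivial fibers by a factor $K/2$. By Brouwer's theorem its image must nevertheless cover that set, which is therefore empty.

Several ideas are borrowed. Points are identified by the values of solutions, as in the Poisson embedding of \cite{LLS} and the algebraic method of \cite{Be}. The dimension count in subsection \ref{subsec-encoding} is that of the probabilistic Takens theorem \cite{BGS}, which builds on \cite{SYC}. Theorem \ref{density-thm} is a relative of Newman's theorem on periodic maps, and changing coordinates to make the fibers small is a device from that subject \cite{Dr}. The comparison of the degree of a center map with its Jacobian is in the spirit of \cite{BCG}.

\section{Proof of Theorem \ref{main-thm}}\label{sec-main-thm}

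We have $\Lambda_{\Psi_{[\lambda]}}(\vc f)=\lambda^{-1}\Lambda_\Psi(\lambda\vc f)$. By universality and Proposition \ref{forward-prop}, the equality \eqref{same-data} therefore holds for \emph{every} element of $\Laws$. From now on $\Psi$ denotes a variable element of $\Laws$.

It is convenient to treat the two media together. Let $X$ be the disjoint union of two copies of $\cdom$, the $j$-th of which carries the $j$-th medium. The objects $\mu$, $G$, $h_f$ and the solution $\vc u$ are defined on $X$ copy by copy, with the same $\Psi$ and the same boundary data on both copies. Let $\sigma$ be $1$ on the first copy and $-1$ on the second. Taking $\Psi=0$ shows that the first term in \eqref{DN} is the same for the two media. Hence
\begin{equation}\label{basic}
\int_X\sigma\,\Psi(\vc u)h_g\dd\mu=0
\end{equation}
for all $\Psi$, $\vc f$ and $g$. Let $\Blg\subset C(X)$ be the algebra defined by \eqref{algebra} on $X$. Its restriction to the $j$-th copy is the algebra $\Alg^{(j)}$ of the $j$-th medium.

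\subsection{Encoding functions in one solution}\label{subsec-encoding}

For $\vc u:X\to\R^m$ and $a\in L^2(X)$ put
\begin{equation}
d(a,\vc u)=\inf_\vartheta\|a-\vartheta(\vc u)\|_{L^2(\mu)},
\end{equation}
where $\vartheta$ ranges over the bounded continuous functions on $\R^m$. The infimum does not change if we allow all Borel functions. For bounded $a$, it also does not change if we require $|\vartheta|\leq\|a\|_{L^\infty}$.

Let $S\subset\Blg$ be finite and let $0<\delta<1$. We say that a pair $(\Psi,\vc f)$, with solution $\vc u$, is a \emph{$\delta$-code} for $S$ if $D\Psi+D\Psi^t$ is uniformly positive definite and
\begin{equation}\label{code}
\sup\|D\Psi\|<\delta,\qquad \mu\{\vc u=0\}<\delta,\qquad d(a,\vc u)<\delta\quad\forall a\in S.
\end{equation}

We first describe how a $\delta$-code can be perturbed. Fix $a\in S$ and $g\in\Lip_c(\Gamma)$. By \eqref{code} there is a $\chi\in C_0^\infty(\R^m\setminus\{0\})$ with
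\begin{equation}\label{chi}
|\chi|\leq\|a\|_{L^\infty},\qquad\|\chi(\vc u)-a\|_{L^2(\mu)}\leq\delta+\|a\|_{L^\infty}\delta^{\frac12}.
\end{equation}
For small $\vc t\in\R^m$ the map $\Psi-\chi\vc t$ belongs to $\Laws$. Let $\vc u_{\vc t}$ be the solution for the pair $(\Psi-\chi\vc t,\vc f+g\vc t)$. Equation \eqref{integral-eq} becomes
\begin{equation}\label{perturbed}
\vc u_{\vc t}+G\Psi(\vc u_{\vc t})=h_{\vc f}+\big(h_g+G\chi(\vc u_{\vc t})\big)\vc t.
\end{equation}
If $\delta$ is small, the implicit function theorem shows that $\vc t\mapsto\vc u_{\vc t}\in C(X)^m$ is smooth near $0$. By \eqref{perturbed} it is then also smooth with values in $H^1$. The inequalities in \eqref{code} are strict, so the perturbed pair is still a $\delta$-code for $S$ when $\vc t$ is small.

Differentiation of \eqref{perturbed} gives
\begin{equation*}
(I+G\,D\Psi(\vc u))\,D_{\vc t}\vc u_{\vc t}|_{\vc t=0}=(h_g+G\chi(\vc u))I.
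\end{equation*}
By \eqref{chi}, $\chi(\vc u)-a$ is small in $L^n$, and so $G\chi(\vc u)-Ga$ is uniformly small. It follows that
\begin{equation}\label{derivative}
\sup_X\big\|D_{\vc t}\vc u_{\vc t}|_{\vc t=0}-(h_g+Ga)I\big\|\leq\omega(\delta),\qquad\lim_{\delta\to0}\omega(\delta)=0.
\end{equation}
The function $\omega$ depends on $a$, $g$ and the media, but not on the code.

\begin{lem}\label{code-lem}
Every finite subset of $\Blg$ has a $\delta$-code for every $\delta\in(0,1)$.
\end{lem}
\begin{proof}
Call a finite set \emph{good} if it has a $\delta$-code for every $\delta$. Subsets of good sets are good. The set $\{1\}$ is good: take $\Psi(\vc s)=\delta\vc s/2$ and $\vc f=(f,0,\ldots,0)$ with $f\geq0$, $f\neq0$. The first component of $\vc u$ is then positive in the interior of both copies.

If $S=\{a_1,\ldots,a_k\}$ is good and $P$ is a polynomial, then $S\cup\{P(a_1,\ldots,a_k)\}$ is good. Indeed, we can use $\vartheta=P(\vartheta_1,\ldots,\vartheta_k)$ with $|\vartheta_i|\leq\|a_i\|_{L^\infty}$. By the definition of $\Blg$, it remains to prove that $S\cup\{v\}$ is good whenever $S$ is good and
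\begin{equation*}
v=h_g+Ga,\qquad g\in\Lip_c(\Gamma),\quad a\in S.
\end{equation*}

Let $\eta>0$. Take a $\delta$-code for $S$, with $\delta<\eta$ so small that $\omega(\delta)<\eta/4$, and perturb it as above. There is a closed cube $T\subset\R^m$, centered at $0$, on which the perturbed pairs are $\delta$-codes for $S$ and $\sup_X\|D_{\vc t}\vc u_{\vc t}-vI\|\leq\eta/4$. Integrating along a segment in $T$, we find that whenever $|v(x)-v(y)|\geq\eta$,
\begin{equation}\label{transversal}
\big|\big(\vc u_{\vc t}(x)-\vc u_{\vc t}(y)\big)-\big(\vc u_{\vc t'}(x)-\vc u_{\vc t'}(y)\big)\big|\geq\frac\eta2|\vc t-\vc t'|,\qquad\vc t,\vc t'\in T.
\end{equation}

Next we find large sets on which the maps $\vc u_{\vc t}$ are uniformly Lipschitz. On each copy, extend $\vc u_{\vc t}$ to $H^1(\R^n)$ by a fixed linear extension operator. The fundamental theorem of calculus in the variables $t_1,\ldots,t_m$ gives, for each $\vc t\in T$,
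\begin{equation*}
|\nabla\vc u_{\vc t}|\leq w:=C\sum_{\alpha\in\{0,1\}^m}\int_T|\pr^\alpha_{\vc t'}\nabla\vc u_{\vc t'}|\dd\vc t'\quad\text{a.e.},\qquad w\in L^2(\R^n).
\end{equation*}
Let $\mathcal Mw$ be the Hardy--Littlewood maximal function of $w$. The pointwise Sobolev inequality
\begin{equation*}
|\vc u_{\vc t}(x)-\vc u_{\vc t}(y)|\leq C|x-y|\big(\mathcal Mw(x)+\mathcal Mw(y)\big)
\end{equation*}
holds at all Lebesgue points, hence for all $x,y\in\dom$. So almost all of $X$ is covered by countably many compact sets $X_k$, each contained in one copy, on each of which the maps $\vc u_{\vc t}$, $\vc t\in T$, have a common Lipschitz constant.

Fix $k$ and $x\in X$, and let $Y=\{y\in X_k:|v(x)-v(y)|\geq\eta\}$. Cover $Y$ by $O(r^{-n})$ balls of radius $r$ with centers $y_i\in Y$. If $\vc u_{\vc t}(x)\in\vc u_{\vc t}(Y)$, then $|\vc u_{\vc t}(x)-\vc u_{\vc t}(y_i)|\leq Cr$ for some $i$. For each $i$, \eqref{transversal} confines such $\vc t$ to a set of diameter $O(r)$. The set of all $\vc t$ with $\vc u_{\vc t}(x)\in\vc u_{\vc t}(Y)$ thus has measure $O(r^{m-n})$. Since $m>n$, it is a null set.

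For each $k$ the set of these exceptional pairs $(x,\vc t)$ is closed. By Fubini's theorem there are a $\vc t\in T$ and a set $Z\subset X$ of full measure such that
\begin{equation*}
x,y\in Z,\quad\vc u_{\vc t}(x)=\vc u_{\vc t}(y)\qquad\Longrightarrow\qquad|v(x)-v(y)|<\eta.
\end{equation*}
Disintegrating $\mu$ over the level sets of $\vc u_{\vc t}$, we see that $v$ differs by at most $\eta$ from its conditional expectation given $\vc u_{\vc t}$. Hence $d(v,\vc u_{\vc t})\leq\eta\mu(X)^{1/2}$. As $\eta$ is arbitrary, $S\cup\{v\}$ is good.
\end{proof}

\subsection{An integral identity}\label{subsec-identity}

We will use the fact that the $L^2$ closure of a unital algebra of bounded real functions on a finite measure space consists of all $L^2$ functions measurable with respect to the $\sigma$-algebra that it generates.

\begin{lem}\label{identity-lem}
For every $a\in\Blg$ we have $\int_X\sigma a\dd\mu=0$.
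\end{lem}
\begin{proof}
Fix $h=h_f$ with $f\geq0$, $f\neq0$. Take a $\delta$-code for $\{a\}$ and perturb it with $g=0$. Write \eqref{basic} for the perturbed pair, with test function $h$, and differentiate at $\vc t=0$. This gives
\begin{equation*}
\Big(\int_X\sigma\chi(\vc u)h\dd\mu\Big)I=\int_X\sigma\,D\Psi(\vc u)\,D_{\vc t}\vc u_{\vc t}|_{\vc t=0}\,h\dd\mu.
\end{equation*}
The right hand side is $O(\delta)$ by \eqref{code} and \eqref{derivative}. Letting $\delta\to0$ and using \eqref{chi}, we get $\int_X\sigma ah\dd\mu=0$.

This identity extends to the $L^2$ closure of $\Blg$. Since $h\in\Blg$, we may replace $a$ by $a/\max(h,\epsilon)$. As $h>0$ almost everywhere, the lemma follows on letting $\epsilon\to0$.
\end{proof}

Let $W^{(j)}$ be the closure of $\Alg^{(j)}$ in $L^2(\mu^{(j)})$. For $a\in\Blg$, let $a^{(1)}$ and $a^{(2)}$ be the restrictions to the two copies. Lemma \ref{identity-lem}, applied to $a^2$, shows that $a^{(1)}\mapsto a^{(2)}$ is well defined and extends to a unitary map $U:W^{(1)}\to W^{(2)}$. By construction,
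\begin{equation}\label{intertwine}
U1=1,\qquad Uh_f^{(1)}=h_f^{(2)},\qquad UG^{(1)}=G^{(2)}U.
\end{equation}
For $a_1,\ldots,a_k\in\Alg^{(1)}$, the tuples $(a_i)$ and $(Ua_i)$ are bounded and have the same moments, so they have the same joint distribution. By approximation this remains true for $a_i\in W^{(1)}$. Applying it to the tuple $(a_1,\ldots,a_k,\psi(a_1,\ldots,a_k))$ gives
\begin{equation}\label{calculus}
U\big(\psi(a_1,\ldots,a_k)\big)=\psi(Ua_1,\ldots,Ua_k)
\end{equation}
for every bounded Borel function $\psi$. In particular $U$ preserves products of bounded functions and all $L^p$ norms, and it extends to the corresponding $L^1$ spaces.

\subsection{Fibers}\label{subsec-fibers}

In this subsection we consider a single, arbitrary medium. Let $\Fs$ be the $\sigma$-algebra generated by $\Alg$. Let $W=L^2(\Fs,\mu)$ be the closure of $\Alg$, and let $E$ be the orthogonal projection onto $W$, that is, the conditional expectation given $\Fs$.

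Since $GW\subset W$ and $G$ is self-adjoint, $E$ commutes with $G$. We have $H_0^1=G^{1/2}L^2$ and $\En(G^{1/2}a,G^{1/2}a)=\|a\|^2_{L^2(\mu)}$. Therefore $E$ acts on $H_0^1$ as an $\En$-orthogonal projection. We will also use the identity
\begin{equation}\label{carre}
2\int_\dom aQ(u,v)\dd\mu=\En(au,v)+\En(av,u)-\En(uv,a),\qquad a,u,v\in H_0^1\cap L^\infty,
\end{equation}
and the cutoff functions
\begin{equation}\label{cutoff}
\zeta_\epsilon=\min\big(1,(\phi/\epsilon-1)_+\big),\qquad\phi=G1.
\end{equation}
The function $\phi$ is continuous, positive in $\dom$, and zero on $\pr\dom$. So $\zeta_\epsilon\in W\cap H_0^1$ has compact support in $\dom$ and equals $1$ on $\{\phi>2\epsilon\}$. These sets are open, belong to $\Fs$, and exhaust $\dom$.

\begin{lem}\label{gradient-lem}
If $u,v\in W\cap H_0^1\cap L^\infty$, then $Q(u,v)$ is $\Fs$-measurable. If $u$ is Lipschitz on $\cdom$, then so is $Eu$, and $|\nabla Eu|\leq CE|\nabla u|$ a.e.
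\end{lem}
\begin{proof}
Suppose two of the three functions in \eqref{carre} belong to $W$. Then no term on the right changes if we apply $E$ to the third. For example, if $a,v\in W$, then $\En(au,v)=\En(E(au),v)=\En(aEu,v)$.

When $u,v\in W$ this gives $\int aQ(u,v)\dd\mu=\int a\,EQ(u,v)\dd\mu$ for all $a$, which is the first claim. When $a,v\in W$, we take $a=Ea'$ with $a'$ arbitrary and obtain $EQ(u,v)=Q(Eu,v)$. For $v=Eu$ it follows that
\begin{equation*}
Q(Eu)=EQ(u,Eu)\leq Q(Eu)^{\frac12}\,E\big(Q(u)^{\frac12}\big).
\end{equation*}
Thus $|\nabla Eu|\leq CE|\nabla u|$ for $u\in H_0^1\cap L^\infty$. For Lipschitz $u$, apply this to $\zeta_\epsilon u$ on the set $\{\phi>2\epsilon\}$, and note that $E(\zeta_\epsilon u)=\zeta_\epsilon Eu$. Finally, a function with bounded gradient on a connected Lipschitz domain is Lipschitz.
\end{proof}

By the lemma, $E$ restricts to a positive operator on $C(\cdom)$ with $E1=1$. So there are probability measures $\pi_x$ on $\cdom$ such that
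\begin{equation}\label{kernel}
Eu(x)=\int u\dd\pi_x,\qquad u\in C(\cdom),\quad x\in\cdom.
\end{equation}
By the monotone class theorem, \eqref{kernel} holds almost everywhere for each bounded Borel function $u$. We call $F_x=\operatorname{supp}\pi_x$ the \emph{fiber} of $x$, and put $u^*(x)=\max_{F_x}u$.

\begin{lem}\label{fiber-lem}
The fibers have the following properties.
\begin{itemize}
\item[(a)] They partition $\cdom$, and $x\in F_x$. Continuous elements of $W$ are constant on fibers.
\item[(b)] If $u$ is Lipschitz, then $u^*\in W$ and $\Lip(u^*)\leq C\Lip(u)$. The Hausdorff distance between $F_x$ and $F_y$ is at most $C|x-y|$.
\item[(c)] If $x\in\dom$ then $F_x\subset\dom$. If $x\in\Gamma$ then $F_x=\{x\}$.
\item[(d)] Every bounded $\Fs$-measurable function agrees a.e. with a Borel function that is constant on fibers. If $Z$ is a null set, then for a.e. $x$ the fiber $F_x$ is infinite or disjoint from $Z$.
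\end{itemize}
\end{lem}
\begin{proof}
If $w\in W$ is continuous, then $E\big((w-w(x))^2\big)(x)=0$, so $w=w(x)$ on $F_x$. Taking $w=Eu$ shows that $\pi_y=\pi_x$ for $y\in F_x$.

Let $u$ be Lipschitz. By Lemma \ref{gradient-lem}, $|\nabla Ee^{ku}|\leq Ck\Lip(u)Ee^{ku}$. So the functions $k^{-1}\log Ee^{ku}\in W$ have Lipschitz constants at most $C\Lip(u)$. They converge to $u^*$ as $k\to\infty$, which proves the first part of (b). The choice $u=\dist(\cdot,F_y)$ gives the second part.

Since $u^*$ equals $u^*(x)$ on $F_x$, we have $E(u-u^*)_+=0$. Integration gives $u\leq u^*$ almost everywhere, hence everywhere. With $u=\dist(\cdot,F_x)$ we get $x\in F_x$, and (a) follows.

The function $\phi$ is constant on fibers, so a fiber lies either in $\dom$ or in $\pr\dom$. In the second case every $f\in\Lip_c(\Gamma)$ is constant on it, because $h_f$ is. This proves (c).

The first part of (d) follows from \eqref{kernel}. For the second, we may take $Z$ to be Borel. Then $\pi_x(Z)=0$ for a.e. $x$, while every point of a finite fiber $F_x$ is an atom of $\pi_x$.
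\end{proof}

\subsection{The change of variables}\label{subsec-change}

We return to the two media. By Theorem \ref{density-thm}, $W^{(1)}=L^2(\mu^{(1)})$.

By \eqref{intertwine}, $U$ maps $H_0^1$ onto $H_0^1\cap W^{(2)}$ and preserves the energy $\En$. From \eqref{carre}, \eqref{calculus} and the first part of Lemma \ref{gradient-lem} we obtain
\begin{equation}\label{Q-preserved}
Q^{(2)}(Uu,Uv)=U\,Q^{(1)}(u,v)
\end{equation}
for $u,v\in H_0^1\cap L^\infty$. We also have $U\phi^{(1)}=\phi^{(2)}$, and so $U(\zeta^{(1)}_\epsilon u)=\zeta_\epsilon^{(2)}Uu$. Therefore a bounded function $u$ belongs to $H^1_{loc}(\dom)$ if and only if $Uu$ does, and \eqref{Q-preserved} holds for all such functions. In particular $u$ is Lipschitz if and only if $Uu$ is, and the two Lipschitz constants are comparable.

Define the Lipschitz map
\begin{equation}
\Phi=(Ux_1,\ldots,Ux_n):\cdom\to\R^n.
\end{equation}
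By \eqref{calculus}, $Uu=u\circ\Phi$, and $\Phi$ pushes $\mu^{(2)}$ forward to $\mu^{(1)}$. Hence $\Phi(\cdom)=\cdom$. The relation $\phi^{(2)}=\phi^{(1)}\circ\Phi$ shows that $\Phi^{-1}(\pr\dom)=\pr\dom$. The relation $h_f^{(2)}=h_f^{(1)}\circ\Phi$ then gives $f=f\circ\Phi$ on $\pr\dom$ for all $f\in\Lip_c(\Gamma)$. Therefore
\begin{equation}\label{on-gamma}
\Phi^{-1}(z)=\{z\},\qquad z\in\Gamma.
\end{equation}

The map $\Phi$ is finite-to-one. Indeed, if $z$ has $k$ distinct preimages, then for small $r$ the set $\Phi^{-1}(B(z,Cr))$ contains $k$ disjoint relative balls of radius $r$. Comparing measures gives $k\leq C$.

The map $\Phi$ is also open. Fix $x\in\cdom$, and let $F_y$ denote the fibers of the second medium. By Lemma \ref{fiber-lem}, applied to $u=-|\cdot-x|$, the function $y\mapsto\dist(x,F_y)$ belongs to $W^{(2)}$, is $C$-Lipschitz, and vanishes at $x$. So it equals $w\circ\Phi$ with $\Lip(w)\leq C$ and $w(\Phi(x))=0$. Since $\Phi$ is onto and is constant on each $F_y$,
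\begin{equation}\label{co-lip}
\dist\big(x,\Phi^{-1}(z)\big)\leq C|z-\Phi(x)|,\qquad x,z\in\cdom.
\end{equation}

We now use the following theorem of \v Cernavski\u\i.

\begin{thm}[see \cite{Ce}, \cite{Va}]\label{CV-thm}
Let $\Theta$ be a continuous, proper, open, finite-to-one map between connected $n$-manifolds without boundary. Then the function $x\mapsto\#\Theta^{-1}(\Theta(x))$ is bounded, and it attains its maximum on a dense open set.
\end{thm}

Let $B$ be an open ball centered at a point of $\Gamma$, with $\overline B\cap\pr\dom\subset\Gamma$. Extend $\Phi$ by the identity to $\overline B\setminus\cdom$. By \eqref{on-gamma} and \eqref{co-lip}, the extension is a continuous, open, finite-to-one map of the domain $\dom\cup B$ to itself. It is proper, since it is continuous on the closure of this domain and sends no boundary point into it. It has multiplicity one on the nonempty open set $B\setminus\cdom$, so it is injective by Theorem \ref{CV-thm}. Now \eqref{co-lip} shows that $\Phi$ is bi-Lipschitz on $\dom$, and by continuity on $\cdom$.

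The relation between the measures, and \eqref{Q-preserved} for the coordinate functions, read
\begin{equation*}
\rho^{(2)}=(\rho^{(1)}\circ\Phi)|\det D\Phi|,\qquad D\Phi\,\frac{A^{(2)}}{\rho^{(2)}}\,D\Phi^t=\frac{A^{(1)}}{\rho^{(1)}}\circ\Phi.
\end{equation*}
Together these say that $(A^{(1)},\rho^{(1)})=\Phi_*(A^{(2)},\rho^{(2)})$.

If both conductivities are scalar, then $D\Phi\,D\Phi^t$ is scalar almost everywhere, so the extension of $\Phi$ to $\dom\cup B$ is $1$-quasiconformal. Such a map is holomorphic or antiholomorphic if $n=2$, and it is a M\"obius transformation if $n\geq3$ (see \cite{IM}). Since it is the identity on an open set, $\Phi$ is the identity. This proves Theorem \ref{main-thm}, assuming Theorem \ref{density-thm}.

\section{Proof of Theorem \ref{density-thm}}\label{sec-density-thm}

We use the notation and results of subsection \ref{subsec-fibers}, which did not depend on Theorem \ref{density-thm}. Let
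\begin{equation}
N=\{x\in\dom:F_x\neq\{x\}\}.
\end{equation}
By Lemma \ref{fiber-lem} this set is open and is a union of fibers. If it is empty, then $E$ is the identity by \eqref{kernel}, and $\Alg$ is dense. So we have to show that $N=\emptyset$. Lebesgue measure is denoted by $|\cdot|$.

\subsection{A volume estimate for the Steiner point}\label{subsec-steiner}

For a Lipschitz map $\varphi:\cdom\to\R^n$ and $\theta\in S^{n-1}$ put
\begin{equation}\label{steiner}
s_\theta(x)=\max_{y\in F_x}\theta\cdot\varphi(y),\qquad b_\varphi(x)=n\int_{S^{n-1}}\theta\,s_\theta(x)\dd\theta,
\end{equation}
where $\dd\theta$ is the uniform probability measure. Thus $b_\varphi(x)$ is the Steiner point of the convex hull of $\varphi(F_x)$. By Lemma \ref{fiber-lem}, the functions $s_\theta$ belong to $W$ and are uniformly Lipschitz. So $b_\varphi$ is Lipschitz and constant on fibers. Since $n\int\theta(\theta\cdot p)\dd\theta=p$, we have
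\begin{equation}\label{steiner-bound}
|b_\varphi(x)-p|\leq n\max_{y\in F_x}|\varphi(y)-p|,\qquad p\in\R^n.
\end{equation}
In particular $b_\varphi(x)=\varphi(x)$ when $F_x=\{x\}$.

\begin{lem}\label{volume-lem}
Let $V\subset N$ be a Borel set that is a union of fibers. Suppose that $\varphi$ is injective on $V$, and that $\|D\varphi\,A\,D\varphi^t\|^n\leq K^2\det(D\varphi\,A\,D\varphi^t)$ a.e. on $V$. Then
\begin{equation}
|b_\varphi(V)|\leq\frac K2|\varphi(V)|.
\end{equation}
\end{lem}
\begin{proof}
Write $b=b_\varphi$ and set
\begin{equation*}
J=\det(A/\rho)^{\frac12},\qquad\ell=\max_{\theta}Q(\theta\cdot\varphi)^{\frac n2},\qquad M=\int_{S^{n-1}}Q(s_\theta)^{\frac n2}\dd\theta.
\end{equation*}
The hypothesis says that $\ell\leq KJ|\det D\varphi|$ a.e. on $V$. Hence
\begin{equation}\label{upper}
\int_V\frac\ell J\dd x\leq K|\varphi(V)|.
\end{equation}
The functions $\sqrt n\,\theta_i$ are orthonormal on the sphere, so Bessel's inequality gives $\sum_iQ(b_i)\leq n\int Q(s_\theta)\dd\theta$. By the inequality of arithmetic and geometric means and by Jensen's inequality,
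\begin{equation}\label{jacobian}
J|\det Db|=\det\big(Q(b_i,b_j)\big)^{\frac12}\leq\Big(\frac1n\sum_iQ(b_i)\Big)^{\frac n2}\leq M\quad\text{a.e.}
\end{equation}
By Lemma \ref{gradient-lem}, applied to $\zeta_\epsilon s_\theta$, each $Q(s_\theta)$ is $\Fs$-measurable. So is $M$, and we choose a version of $M$ that is constant on fibers.

We claim that for a.e. $x\in V$ whose fiber is finite,
\begin{equation}\label{half}
M(x)\leq\frac12\sum_{y\in F_x}\ell(y).
\end{equation}
Fix $\theta$. The gradients of $s_\theta$ and $\theta\cdot\varphi$ agree a.e. on the set $P_\theta=\{s_\theta=\theta\cdot\varphi\}$. So $Q(s_\theta)^{n/2}\leq\ell$ a.e. on $P_\theta$. Every fiber meets $P_\theta$. Both parts of Lemma \ref{fiber-lem}(d) together now show that, for a.e. $x$ with finite fiber,
\begin{equation*}
Q(s_\theta)(x)^{\frac n2}\leq\sum_{y\in F_x}\ell(y)\,1_{P_\theta}(y).
\end{equation*}
The right hand side is jointly measurable in $(x,\theta)$, since finite fibers can be enumerated in lexicographic order. So we may integrate in $\theta$. If $y\in V$, its fiber contains a second point $y'$, and $y\in P_\theta$ implies $\theta\cdot(\varphi(y)-\varphi(y'))\geq0$. As $\varphi(y)\neq\varphi(y')$, this confines $\theta$ to a hemisphere. This proves \eqref{half}.

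Let $Z\subset V$ be the null set of points at which $b$ is not differentiable, or \eqref{jacobian} fails, or the fiber is finite and \eqref{half} fails. By the area formula, for a.e. $p\in b(V)$ the set $V\cap b^{-1}(p)$ is finite, avoids $Z$, and contains no point with $\det Db=0$. This set contains a whole fiber $F$. By \eqref{jacobian} and \eqref{half},
\begin{equation*}
\sum_{y\in F}\frac{\ell(y)}{J(y)|\det Db(y)|}\geq\frac1{M|_F}\sum_{y\in F}\ell(y)\geq2.
\end{equation*}
Integrating in $p$ and using the area formula again, we get $2|b(V)|\leq\int_V\ell J^{-1}\dd x$. The lemma follows from \eqref{upper}.
\end{proof}

Only the values of $\varphi$ on $V$ enter the conclusion. Since Lipschitz maps can be extended, the lemma applies to any $\varphi$ that is defined and Lipschitz on $V$.

\subsection{$N$ is empty}\label{subsec-empty}

We will show that
\begin{equation}\label{no-boundary}
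\pr\overline N\cap(\dom\cup\Gamma)=\emptyset,
\end{equation}
where closure and boundary are taken in $\R^n$. This is enough. Indeed, as $\dom$ is connected, \eqref{no-boundary} implies that $\overline N$ is either empty or equal to $\cdom$. The second case would give $\Gamma\subset\pr\overline N$, contrary to \eqref{no-boundary}.

Suppose that $x_0\in\pr\overline N\cap(\dom\cup\Gamma)$. Since $N$ is open, $x_0\notin N$. Put $F_x=\{x\}$ for $x\notin\cdom$. All points of $\pr\dom$ near $x_0$ lie in $\Gamma$. So, by Lemma \ref{fiber-lem}, in a neighborhood of $x_0$ in $\R^n$ the map $x\mapsto F_x$ is Lipschitz for the Hausdorff distance, and $F_x=\{x\}$ exactly when $x\notin N$.

Let $\kappa$ and $K<2$ be as in \eqref{moderate}, with $\kappa(x_0)=0$. From now on we identify points near $x_0$ with their images under $\kappa$. Balls $B_r=B(0,r)$, distances and volumes refer to these coordinates. There are $r_0>0$ and $C_1\geq1$ such that the fibers of all points of $\overline B_{r_0}$ lie in the chart, and $x\mapsto F_x$ is $C_1$-Lipschitz on $\overline B_{r_0}$.

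\subsubsection{$N$ is very thin at $x_0$}

We claim that
\begin{equation}\label{thin}
|N\cap B_r|\leq Cr^{2n},\qquad0<r<r_0.
\end{equation}
Take $z\notin\overline N$ with $|z|<r_0/(2C_1)$, and let
\begin{equation*}
\iota(x)=\frac{x-z}{|x-z|^2}.
\end{equation*}
Let $V$ be the union of the fibers that meet $N\cap\overline B_{r_0}$. This is a $\sigma$-compact subset of $N$, and $\iota$ is Lipschitz and injective on it. As $\iota$ is conformal, Lemma \ref{volume-lem} applies to $\varphi=\iota$ with the same constant $K$.

Formula \eqref{steiner} defines $b_\iota$ on all of $\overline B_{r_0}\setminus\{z\}$. The image of this set under $\iota$ is the complement of an open ball $B'\subset B_{2/r_0}$. The map $\beta=b_\iota\circ\iota^{-1}$ is continuous on $\R^n\setminus B'$, and it is the identity near infinity because $z\notin\overline N$.

If $|x|=r_0$ and $y\in F_x$, then $|y|\geq r_0/C_1$. For otherwise $x\in F_y\subset\overline B_{C_1|y|}$ would give $|x|<r_0$. By \eqref{steiner-bound} we therefore have
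\begin{equation*}
|\beta|\leq R:=2nC_1/r_0\quad\text{on }\pr B'.
\end{equation*}
Extend $\beta$ continuously to $B'$, with values in $\overline B_R$. By Brouwer's theorem the extended map is onto $\R^n$.

Let $Y=\iota(N\cap\overline B_{r_0})\setminus\overline B_R$, which is a bounded set. Each $p\in Y$ equals $b_\iota(x)$ for some $x\in\overline B_{r_0}\setminus\{z\}$. This $x$ lies in $N$, since otherwise $\iota(x)=p\in\iota(N)$. Thus $Y\subset b_\iota(V)$. On the other hand $\iota(V)\subset Y\cup\overline B_R$. Lemma \ref{volume-lem} gives
\begin{equation*}
|Y|\leq\frac K2\big(|Y|+|B_R|\big).
\end{equation*}
Since $K<2$, it follows that
\begin{equation*}
\int_{N\cap B_{r_0}}\frac{\dd x}{|x-z|^{2n}}=|\iota(N\cap B_{r_0})|\leq|Y|+|B_R|\leq\frac{2}{2-K}|B_R|.
\end{equation*}
The bound does not depend on $z$. Because $0\in\pr\overline N$, we may let $z\to0$. Fatou's lemma shows that $|x|^{-2n}$ is integrable on $N\cap B_{r_0}$, which implies \eqref{thin}.

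\subsubsection{$N$ does not accumulate at $x_0$}

We now take for $\varphi$ the identity in our coordinates, and write $b=b_\varphi$. Put $\alpha(r)=|N\cap B_r|$. Since $N$ is open and $0\in\overline N$, we have $\alpha(r)>0$ for all $r>0$.

Let $\eta=\eta(r)=C_2\alpha(r)^{1/n}$. Here the constant $C_2$ is chosen so large that a ball of radius $\eta/(n(1+C_1))$ has volume greater than $\alpha(r)$. By \eqref{thin}, $3\eta<r$ for small $r$. Every $x\in B_{r-\eta}$ lies within $\eta/(n(1+C_1))$ of a point of $B_r\setminus N$, whose fiber is a single point. With \eqref{steiner-bound} this gives
\begin{equation}\label{small-fibers}
F_x\subset\overline B(x,\eta/n),\qquad|b(x)-x|\leq\eta,\qquad x\in B_{r-\eta}.
\end{equation}

Let $p\in N\cap B_{r-3\eta}$. By \eqref{small-fibers}, the map $x\mapsto p+x-b(x)$ sends $\overline B(p,\eta)$ into itself. So $b(x)=p$ for some $x\in B_{r-2\eta}$, and $x\in N$ as before. Let $V$ be the union of the fibers that meet $N\cap B_{r-2\eta}$. We have shown that $N\cap B_{r-3\eta}\subset b(V)$, and $V\subset N\cap B_r$ by \eqref{small-fibers}. Lemma \ref{volume-lem} gives
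\begin{equation}
\alpha\big(r-3\eta(r)\big)\leq\frac K2\alpha(r).
\end{equation}

Start from a small $r_1$ and put $r_{k+1}=r_k-3\eta(r_k)$. Then $\alpha(r_{k+1})\leq(K/2)^k\alpha(r_1)$. By \eqref{thin},
\begin{equation*}
\sum_{k\geq1}3\eta(r_k)\leq C\alpha(r_1)^{\frac1n}\leq Cr_1^2\leq\frac{r_1}2,
\end{equation*}
provided that $r_1$ is small enough. Hence $r_k\geq r_1/2$ for all $k$, and so $\alpha(r_1/2)=0$. This contradiction proves \eqref{no-boundary}, and with it Theorem \ref{density-thm}.

\end{document}
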